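\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Dynamical degrees over the rational numbers]
{Dynamical degrees of plane Cremona transformations over the rational numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Pisot number which is the dynamical degree of a birational map of the
plane, over any field, is the dynamical degree of one with rational coefficients.
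It follows that the dynamical spectrum of the plane is closed over every field of
characteristic zero; Blanc and Cantat proved closedness over uncountable algebraically
closed fields. The spectrum does depend on the field: Lehmer's number occurs over a
field of characteristic zero exactly when Lehmer's polynomial has a root in it.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field, not necessarily algebraically closed.

The {\it dynamical degree} of a birational map $f:\PP^2\dashrightarrow\PP^2$ is
$\lambda(f)=\lim(\deg f^n)^{1/n}$. The {\it dynamical spectrum}
$\Lambda(k)\subset\R$ is the set of the numbers $\lambda(f)$ with $f$ defined over $k$.
A real algebraic integer $\lambda>1$ is a {\it Pisot number} if its other conjugates
lie in the open unit disk. It is a {\it Salem number} if they lie in the closed disk
and at least one lies on the circle. By Diller--Favre \cite{DF} (see also \cite{BC}),
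each element of $\Lambda(k)$ other than $1$ is of one of these two kinds.

Blanc and Cantat \cite{BC} proved that $\Lambda(k)$ is well ordered, and that it is
closed when $k$ is uncountable and algebraically closed. Two problems remain: how
$\Lambda(k)$ depends on $k$, and whether it is closed for fields such as $\Q$ or
$\overline{\Q}$. Our principal theorem concerns the first.

\begin{theorem}\label{ThA}
Let $F$ be a field of any characteristic and let $\lambda\in\Lambda(F)$.
If $\lambda$ is not a Salem number, then $\lambda\in\Lambda(\Q)$.
\end{theorem}

It settles the second problem in characteristic zero.

\begin{corollary}\label{CorA}
Let $k$ be a field of characteristic zero.
\begin{itemize}
\item[(1)] The set of Pisot numbers in $\Lambda(k)$ does not depend on $k$.
\item[(2)] $\Lambda(k)$ is obtained from $\Lambda(\C)$ by removing a set of Salem
numbers, each of which is isolated in $\Lambda(\C)$.
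\item[(3)] $\Lambda(k)$ is closed in $\R$.
\item[(4)] If $k$ contains the field of real algebraic numbers, then
$\Lambda(k)=\Lambda(\C)$.
\end{itemize}
\end{corollary}

Salem numbers have to be excluded from Theorem \ref{ThA}. The least element $>1$ of
$\Lambda(\C)$ is Lehmer's number $\lambda_L=1.17628\dots$ (cf.~\cite{Mc07}, \cite{BC}),
whose minimal polynomial is
$$L(t)=t^{10}+t^9-t^7-t^6-t^5-t^4-t^3+t+1 .$$

\begin{theorem}\label{ThL}
Let $k$ be a field of characteristic zero. Then $\lambda_L\in\Lambda(k)$ if and only
if $L$ has a root in $k$. In particular, $\Lambda(\Q)\ne\Lambda(\C)$.
\end{theorem}

Theorem \ref{ThA} cannot be obtained by specializing the given map. Its coefficients
may generate a number field or have positive characteristic, and in a family the
dynamical degree may drop on a countable union of subvarieties. This last
possibility is the reason for the uncountability hypothesis in \cite{BC}.
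We keep only the action of the map on divisor classes, and build a new map from it.

The closest earlier result is Uehara's theorem \cite{Ue} that the spectral radius of
any element of a Weyl group $W_n$ is the dynamical degree of an automorphism of a
complex rational surface. Its proof uses McMullen's construction \cite{Mc07}: the
points to be blown up are placed on a cuspidal cubic at the coordinates of an
eigenvector. The eigenvalue is then a conjugate of the dynamical degree, and it lies in
the field of definition. We apply the construction to a lattice of infinite rank.
There every large integer is an eigenvalue on the dual of the lattice, and we show that
the resulting map has the required dynamical degree. Quadratic maps which act on a
cuspidal cubic with a free multiplier appear in \cite{BK} and \cite{Di}.

We do not determine all the Salem numbers in $\Lambda(\Q)$. Nor do we decide whether
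Corollary \ref{CorA} extends to positive characteristic.

Section 2 collects what we need about Weyl groups and marked cubics. Section 3 states
a realization criterion, Theorem \ref{ThB}. It is proved in Section 4, together with
Theorem \ref{ThA} and Corollary \ref{CorA}. Theorem \ref{ThL} is proved in Section 5.

\section{Preliminaries}

\begin{setup}\label{Weyl}
Weyl groups of finite or infinite rank (cf.~\cite{BC})
\end{setup}

Let $I$ be $\{1,\dots,n\}$ with $n\ge3$, or the set of all positive integers. Let
$$Z_I=\Z e_0\oplus\bigoplus_{i\in I}\Z e_i$$
be the lattice with this orthogonal basis, where $e_0^2=1$ and $e_i^2=-1$ for $i\in I$.
A vector $\alpha$ of square $-2$ defines the reflection
$x\mapsto x+(x\cdot\alpha)\alpha$. Put
$$\alpha_0=e_0-e_1-e_2-e_3,\qquad
\Delta=\{\alpha_0\}\cup\{e_a-e_b \mid a,b\in I,\ a\ne b\},$$
and let $\sigma$ be the reflection in $\alpha_0$. The group $W_I$ is generated by
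$\sigma$ and all permutations of $I$. For finite $I$ it is the Coxeter group $W_n$ of
type $E_n$, with simple roots $\alpha_0,e_1-e_2,\dots,e_{n-1}-e_n$.

By moving the permutations to the right, we can write any $w\in W_I$ as
\begin{equation}\label{vpi}
w=v\pi,
\end{equation}
where $\pi$ is a permutation and $v$ is a finite product of reflections in vectors
$e_0-e_a-e_b-e_c$. Thus $w$ sends all but finitely many basis vectors to basis vectors.

The vectors $x\in Z_I\otimes\R$ with $x^2=1$ and $x\cdot e_0>0$ form a hyperbolic
space, with $\cosh d(x,y)=x\cdot y$, on which $W_I$ acts by isometries. By the triangle
inequality the limit
$$\lambda(w)=\lim_{m\to\infty}(x\cdot w^my)^{1/m}$$
exists and is independent of the points $x,y$ of this space.

\begin{setup}\label{PM}
The action of birational maps (cf.~\cite{BC})
\end{setup}

The {\it Picard--Manin lattice} $\mathcal Z(P)$ of a projective plane $P$ is the direct
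limit of the Picard groups of its iterated blowups over an algebraic closure of the
ground field. It has an orthogonal basis consisting of the class $e_0$ of a line and
the exceptional classes $e_p$, where $p$ runs over the proper and infinitely near
points of $P$. A birational map $f:P\dashrightarrow P'$ induces, functorially, an
isometry $f_*:\mathcal Z(P)\to\mathcal Z(P')$, and $\deg f=e_0\cdot f_*e_0$.
When $P=P'$, the Noether--Castelnuovo theorem shows that $f_*$ has the form
\eqref{vpi}.

We quote four results, valid over an algebraically closed field.
\begin{itemize}
\item[(a)] If $\lambda(f)$ is a Salem number, then $f$ is birationally conjugate to an
automorphism of a smooth projective surface \cite{BC}.
\item[(b)] Suppose that an automorphism of a smooth projective rational surface $X$
acts on $\Pic(X)$ with infinite order. Then $X$ is an iterated blowup of $\PP^2$, at
$n$ points say, and the action is by an element of $W_n$ (Nagata; see \cite{Mc07},
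\cite{BC}).
\item[(c)] For each real $M$ there is a $d$ such that every plane birational map $f$
with $1<\lambda(f)\le M$ is conjugate to one of degree at most $d$ \cite{BC}.
\item[(d)] In a family $(f_s)$ of plane birational maps over an integral scheme of
finite type, $s\mapsto\lambda(f_s)$ is lower semicontinuous for the Zariski topology
\cite{Xi}.
\end{itemize}

\begin{setup}\label{marked}
Marked cuspidal cubics
\end{setup}

Let $k$ have characteristic zero, and let $C$ be the projective closure of the curve
$y=x^3$ over $k$. Its smooth points are the points $(z,z^3)$, and we call $z$ the
coordinate of such a point. The rule $\sum n_i[z_i]\mapsto(\sum n_i,\sum n_iz_i)$
identifies $\Pic(C)$ with $\Z\oplus k$.

A {\it marking} is a homomorphism $\rho:Z_I\to k$. The class $(3,\rho(e_0))$ embeds
$C$ as a cubic in a plane $P_\rho\cong\PP^2_k$. Put $X_0=P_\rho$. For $i\in I$, let
$X_i$ be the blowup of $X_{i-1}$ at the point with coordinate $\rho(e_i)$ on the strict
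transform of $C$. Repeated coordinates give infinitely near points. The class of a line
and the successive exceptional classes define an isometric embedding
$$\varphi_\rho:Z_I\to\mathcal Z(P_\rho).$$
On each $X_i$ the curve $C$ is anticanonical. The restriction to $C$ of a class
$\varphi_\rho(x)\in\Pic(X_i)$ has second component $\rho(x)$.

For finite $I$ the next lemma belongs to the theory of marked anticanonical pairs; see
\cite{Lo}, \cite{Mc07}, and \cite[\S4]{PZ} for a verification on generators when no root
lies in $\Ker\rho$. We prove it because we must know which reflections occur.

\begin{lemma}\label{step}
Let $\rho$ be a marking such that $\Delta\cap\Ker\rho$ is finite. Let $g$ be $\sigma$ or
a permutation. There are a birational map $G:P_{\rho g}\dashrightarrow P_\rho$ over $k$,
inducing the identity on $C$, and a finite product $u$ of reflections in vectors of
$\Delta\cap\Ker\rho$, such that
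$$G_*\,\varphi_{\rho g}=\varphi_\rho\,u\,g .$$
\end{lemma}

\begin{proof}
If $g$ is a permutation, then $\rho$ and $\rho g$ give the same plane and the same set of
proper and infinitely near points. Take $G=\operatorname{id}$. The formula holds with a
permutation $u$ which preserves every fibre of $i\mapsto\rho(e_i)$. These fibres are
finite and almost all have one element, so $u$ has the required form.

If $g=\sigma$ and $\rho(\alpha_0)=0$, then $\rho\sigma=\rho$. Take $G=\operatorname{id}$
and $u=\sigma$.

Let $g=\sigma$ and $\rho(\alpha_0)\ne0$. The first three points form a subscheme of
length three of the smooth locus of $C$ which lies on no line. The conics through it
define a quadratic Cremona map, and so a birational morphism $X_3\to\PP^2$. Suppress
$\varphi_\rho$ from the notation. The pullback of a line by this morphism is
$\sigma e_0$. Its exceptional classes are $\sigma e_1,\sigma e_2,\sigma e_3$, since these
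are the only classes $x\perp\sigma e_0$ with $x^2=K_{X_3}\cdot x=-1$.

Each $(-1)$-curve contracted on the way meets the anticanonical curve $C$ once and
transversally. Hence the morphism embeds $C$ by the class $(3,\rho(\sigma e_0))$, and it
is the blowup along $C$ at the coordinates $\rho(\sigma e_a)$, $1\le a\le3$. Suppose that
two of these agree, with indices $a<b$. Then $\rho(e_a)=\rho(e_b)$, so
$\sigma e_a-\sigma e_b=e_a-e_b$ is effective. The infinitely near points therefore come
in the order of their indices.

Thus the surfaces $X_3$ for $\rho\sigma$ and for $\rho$ are isomorphic, compatibly with
$C$. All later blowups correspond, because $\sigma e_i=e_i$ for $i>3$. The formula holds
with $u=1$.
\end{proof}

\section{Main Theorem}

Let $w\in W_I$. Fix an expression $w=g_1\cdots g_N$ in which every $g_j$ is $\sigma$ or a
permutation, and set
$$w_0=1,\qquad w_j=g_1\cdots g_j,\qquad \Delta(w)=\bigcup_{j=0}^Nw_j(\Delta).$$
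All our realizations come from the criterion below. It puts no condition on the roots
outside $\Delta(w)$, and this is what allows $k$ to be as small as $\Q$.

\begin{theorem}\label{ThB}
Let $k$ be a field of characteristic zero, let $\tau\in k^*$, and let $\rho:Z_I\to k$ be a
marking with $\rho w=\tau\rho$. Assume that $\Delta(w)\cap\Ker\rho$ lies in a negative
definite sublattice $T\subset Z_I$ of finite rank with $w(T)=T$.

Then there is a birational map $f:\PP^2\dashrightarrow\PP^2$ over $k$ with
$\lambda(f)=\lambda(w)$. It preserves a cuspidal cubic and acts on it by
$z\mapsto\tau z$.
\end{theorem}

\section{Proof of Theorems \ref{ThB} and \ref{ThA}}

\begin{setup}
{\bf Proof of Theorem \ref{ThB}}
\end{setup}

Let $R$ be the group generated by the reflections in the vectors of square $-2$ in $T$.
It acts trivially on $T^\perp$, and $Z_I\otimes\Q=(T\oplus T^\perp)\otimes\Q$. So $R$ is
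finite. It is normalized by $w$.

Put $\rho_j=\rho w_j$. The isometry $w_j$ maps $\Delta\cap\Ker\rho_j$ into
$\Delta(w)\cap\Ker\rho\subset T$, so this set is finite. Lemma \ref{step} gives maps
$G_j:P_{\rho_j}\dashrightarrow P_{\rho_{j-1}}$ with
$$(G_j)_*\,\varphi_{\rho_j}=\varphi_{\rho_{j-1}}u_jg_j,
\qquad w_{j-1}u_jw_{j-1}^{-1}\in R .$$
Their composite $G=G_1\circ\dots\circ G_N$ satisfies
$$G_*\,\varphi_{\rho w}=\varphi_\rho\,u_1g_1\cdots u_Ng_N=\varphi_\rho\,uw$$
for some $u\in R$.

The automorphism $z\mapsto\tau z$ of $C$ carries the divisor class and the points given
by $\rho$ to those given by $\tau\rho=\rho w$. It therefore extends to a linear
isomorphism $A:P_\rho\to P_{\rho w}$ with $A_*\varphi_\rho=\varphi_{\rho w}$. The map
$f=G\circ A$ is defined over $k$, and $f_*\varphi_\rho=\varphi_\rho\,uw$.

Since $w$ normalizes $R$, we have $(uw)^m=r_mw^m$ with $r_m\in R$. Hence
$$\deg f^m=(r_m^{-1}e_0)\cdot(w^me_0).$$
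The vectors $r_m^{-1}e_0$ range over a finite subset of hyperbolic space, so
$\lambda(f)=\lambda(w)$. \qed

\medskip

Call $w\in W_I$ {\it of finite type} if the basis vectors of $Z_I$ lie in finitely many
orbits of $w$.

\begin{lemma}\label{ft}
Let $f$ be a plane birational map over any field. Then $\lambda(f)=\lambda(w)$ for some
$I$ and some $w\in W_I$ of finite type.
\end{lemma}

\begin{proof}
Write $f_*=v\pi$ as in \eqref{vpi}. Let $J$ be a finite set of at least three points
which contains all those occurring in the reflections of $v$. Let $I$ be the union of
the $\pi$-orbits which meet $J$, numbered in any way. Then $f_*$ restricts to an element
$w\in W_I$, and $\deg f^m=e_0\cdot w^me_0$.

We have $we_i=e_{\pi(i)}$ whenever $\pi(i)\notin J$. Given $i\in I$, write $i=\pi^m(j)$
with $j\in J\cup\pi^{-1}(J)$ and $|m|$ minimal. Then $e_i=w^me_j$. So $w$ is of finite
type.
\end{proof}

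Let $w$ be of finite type, and let the variable $t$ act as $w$. Then $Z_I\otimes\Q$ is a
finitely generated module over the principal ideal domain $\Q[t^{\pm1}]$. Its torsion
submodule has finite dimension over $\Q$, and the quotient by it is free. We obtain a
homomorphism
$$\iota:Z_I\to\Q[t^{\pm1}]^s,\qquad \iota(wx)=t\,\iota(x),$$
whose kernel $T_w$ has finite rank and satisfies $w(T_w)=T_w$.

\begin{lemma}\label{tors}
If $T_w$ is not negative definite, then $\lambda(w)$ is $1$, a Salem number, or a root of
$t^2-at+1$ for an integer $a\ge3$.
\end{lemma}

\begin{proof}
Suppose that $T_w$ contains a vector of positive square. Then it has signature $(1,r)$
for some $r$, and $\lambda(w)$ is the spectral radius of $w|T_w$. An isometry of such a
lattice either has all its eigenvalues on the unit circle, or has exactly two off it,
which are real and inverse to each other. This gives the three cases.

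Otherwise $T_w$ is negative semidefinite, and its radical is generated by an isotropic
vector $x$. As $w$ preserves the positive cone, $wx=x$. On $x^\perp$ the function
$\|y\|=\sqrt{-y^2}$ is a $w$-invariant seminorm. The vectors $y_m=w^me_0-e_0$ lie in
$x^\perp$ and satisfy $\|y_m\|\le m\|y_1\|$. Hence
$e_0\cdot w^me_0=1+\|y_m\|^2/2$ grows at most quadratically, and $\lambda(w)=1$.
\end{proof}

The next proposition supplies the rational eigenvectors.

\begin{proposition}\label{eig}
Let $w$ be of finite type. For every sufficiently large integer $\tau$ there is a marking
$\rho:Z_I\to\Q$ with $\rho w=\tau\rho$ and $\Delta(w)\cap\Ker\rho\subset T_w$.
\end{proposition}

\begin{proof}
Each $w_j$ sends almost all basis vectors to basis vectors. So there is a finite set
$\Sigma\subset Z_I$ such that $\Omega=\bigcup_{m\in\Z}w^m(\Sigma)$ contains $0$, all
$w_j(\alpha_0)$ and all $w_j(e_a)$. Every element of $\Delta(w)$ is a difference of two
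elements of $\Omega$. It is therefore enough to find $\rho$ with $\rho w=\tau\rho$ such that
\begin{equation}\label{sep}
x,y\in\Omega,\quad\rho(x)=\rho(y)\quad\Longrightarrow\quad\iota(x)=\iota(y).
\end{equation}

We first show that evaluation at $t=\tau$ is injective on $\iota(\Omega)$ for large
$\tau$. Let $p,q\in\iota(\Sigma)$. We need a bound, independent of $c\in\Z$, beyond which
$p(\tau)=\tau^cq(\tau)$ implies $p=t^cq$. This is clear if $p$ or $q$ is zero. Otherwise,
in the Euclidean norm,
$$|p(\tau)|/|q(\tau)|\sim b\,\tau^d\qquad(\tau\to\infty)$$
for some $b>0$ and $d\in\Z$. For large $\tau$, the equality $p(\tau)=\tau^cq(\tau)$ thus
forces $c=d$. The single vector $p-t^dq$ is either zero or nonzero at every large $\tau$.
There are finitely many pairs $(p,q)$, so the claim follows.

Fix such a $\tau\ge2$, and let $S\subset\Q^s$ be the finite set of values of
$\iota(\Sigma)$ at $\tau$. Consider the real linear forms $\ell$ on $\R^s$ such that
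\begin{itemize}
\item $\ell(p)\ne0$ for all nonzero $p\in S$, and
\item $\ell(p)/\ell(q)\notin\tau^{\Z}$ for all linearly independent $p,q\in S$.
\end{itemize}
They form a dense open set, because $\tau^\Z$ is closed and discrete in $\R^*$. Choose one
with rational coefficients. It is injective on $\tau^\Z S$: the first condition separates
distinct vectors which are linearly dependent, and the second separates independent ones.
Then $\rho(x)=\ell(\iota(x)(\tau))$ satisfies $\rho w=\tau\rho$ and \eqref{sep}.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{ThA}}
\end{setup}

We may assume that $\lambda>1$. If $\lambda$ is a root of $t^2-at+1$ with $a\in\Z$, it is
the dynamical degree of the monomial map $(x,y)\mapsto(x^a/y,\,x)$.

Otherwise write $\lambda=\lambda(w)$ as in Lemma \ref{ft}. By Lemma \ref{tors}, $T_w$ is
negative definite. Apply Theorem \ref{ThB} with $k=\Q$, $T=T_w$ and the marking of
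Proposition \ref{eig}. \qed

\medskip

Two facts about Salem numbers are needed for the corollary. The first is Uehara's theorem
\cite{Ue}, with the field of definition made explicit. The second is obtained from the
closedness argument of \cite{BC}.

\begin{lemma}\label{Salem}
\begin{itemize}
\item[(1)] If a Salem number $\lambda$ lies in $\Lambda(F)$ for some field $F$, then
$\lambda\in\Lambda(\Q(\lambda))$.
\item[(2)] An accumulation point of $\Lambda(\C)$ is not a Salem number, and it lies in
$\Lambda(F)$ for some field $F$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \ref{PM}(a) and (b), $\lambda=\lambda(w)$ for some $w\in W_n$. Let $\theta$ be an
eigenvector of $w^{-1}$ for $\lambda$ with coordinates in $\Q(\lambda)$, and put
$\rho(x)=x\cdot\theta$. Then $\rho w=\lambda\rho$. The lattice $T=\Ker\rho$ is orthogonal
to all Galois conjugates of $\theta$. These include the isotropic eigenvectors for
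$\lambda^{\pm1}$, which span a hyperbolic plane. So $T$ is negative definite, and Theorem
\ref{ThB} applies.

(2) Let the numbers $\lambda(f_j)>1$ be distinct and tend to $\lambda$. By \ref{PM}(c) we
may assume that all the $f_j$ have the same degree. In the variety of birational maps of
that degree, choose an irreducible subvariety $V$ of least dimension containing infinitely
many $f_j$, and discard the others. Every proper closed subset of $V$ then contains only
finitely many $f_j$. By \ref{PM}(d), the generic member of the family has dynamical degree
$\lambda$. Thus $\lambda\in\Lambda(\C(V))$.

Suppose that $\lambda$ is a Salem number. By \ref{PM}(a), the generic member is conjugate,
over a finite extension of $\C(V)$, to an automorphism of a smooth projective surface.
Spread out the surface, the automorphism and the conjugacy. In a connected smooth family of
automorphisms the spectral radius on $H^2$ is constant. So the dynamical degree is constant
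on a dense open subset of $V$, contradicting the distinctness of the $\lambda(f_j)$.
\end{proof}

\begin{setup}
{\bf Proof of Corollary \ref{CorA}}
\end{setup}

Every finitely generated subfield of $k$ embeds in $\C$, so
$$\Lambda(\Q)\subset\Lambda(k)\subset\Lambda(\C).$$
Theorem \ref{ThA} gives (1), and together with Lemma \ref{Salem}(2) it gives (2). The same
two results show that every accumulation point of $\Lambda(\C)$ lies in $\Lambda(\Q)$,
which proves (3). Finally, (4) follows from Theorem \ref{ThA} and Lemma \ref{Salem}(1).
\qed

\section{Proof of Theorem \ref{ThL}}

If $L$ has a root in $k$, then $\Q(\lambda_L)$ embeds in $k$, and
$\lambda_L\in\Lambda(k)$ by Lemma \ref{Salem}(1). The converse rests on the following.

\begin{proposition}\label{form}
Let $f$ be a complex plane birational map with $\lambda(f)=\lambda_L$. There is a rational
$2$-form $\eta\ne0$ such that $f^*\eta=\delta\eta$ for a root $\delta$ of $L$.
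\end{proposition}

\begin{proof}
{\it Step $1$: reduction to ten points.}
By \ref{PM}(a) we may assume that $f$ is an automorphism of a smooth rational surface $X$.
Put $K=K_X$. Let $\theta_\pm\in K^\perp$ be the nef isotropic eigenvectors of $f^*$ for
$\lambda_L^{\pm1}$, and let $\theta=\theta_++\theta_-$. The irreducible curves orthogonal
to $\theta$ are exactly the periodic ones. They are finite in number and have a negative
definite intersection matrix (cf.~\cite{Ca}). The $(-1)$-curves among them are therefore
disjoint and can be contracted equivariantly. Repeating this, we may assume that there are
none.

By \ref{PM}(b), $f^*\in W_n$. Conjugate it into a standard parabolic subgroup with as few
generators as possible. This subgroup is the product of some $W_m$, $10\le m\le n$, and a
group of permutations of $e_{m+1},\dots,e_n$. The component of our element in $W_m$ is not
conjugate into a proper parabolic subgroup. By \cite{Mc02}, the spectral radius of such an
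element is at least the spectral radius $\lambda_m$ of a Coxeter element of $W_m$. Since
$\lambda_L=\lambda_{10}<\lambda_{11}<\cdots$ (cf.~\cite{Mc07}), we get $m=10$.

If $n>10$, some class $x\in W_ne_n$ is thus orthogonal to $\theta$. It is the class of a
$(-1)$-curve on a general blowup, so it is effective on $X$ by semicontinuity. All its
components are orthogonal to $\theta$, and one of them has negative intersection with $K$.
That component is a $(-1)$-curve, which we have excluded.

Hence $n=10$, $K^2=-1$, and $f^*|K^\perp$ has characteristic polynomial $L$. By Newton's
identities, the first, second and sixth power sums of the roots of $L$ are $-1$, $1$
and $4$. So the topological Lefschetz numbers are
\begin{equation}\label{Lef}
N(f)=2,\qquad N(f^2)=4,\qquad N(f^6)=7 .
\end{equation}

A periodic irreducible curve $\Gamma$ has class $-aK$ with $a\ge1$ an integer. Its
arithmetic genus is $1+(a-a^2)/2$, so $a\le2$. Two such curves would have negative
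intersection, so there is at most one.

\medskip
{\it Step $2$: a periodic curve exists.}
Suppose not. Then $-K$ is not effective. By Riemann--Roch and Serre duality, $-K$ and $2K$
have no cohomology. Let $s_j$ be the alternating trace of $f^*$ on $H^*(X,jK)$. We have
$$(s_{-1},s_0,s_1,s_2)=(0,1,1,0).$$
The fixed scheme $Z$ of $f$ has length $2$. Let $J\in\OO_Z^*$ be the Jacobian determinant.
The holomorphic Lefschetz formula for isolated fixed points \cite{To} expresses $s_j$ as a
sum of residues. That is, $s_j=\mu(J^j)$ for a linear form $\mu$ on $\OO_Z$ independent of
$j$. At a simple fixed point, $\mu$ is evaluation divided by $\det(1-df)$.

The sequence $s_j$ satisfies the recurrence given by the characteristic polynomial of $J$.
That polynomial must then be $t^2-t+1$. So $Z$ consists of two simple points, whose
Jacobians are the two primitive sixth roots of unity. At the point with Jacobian $\zeta$,
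the equations $s_{-1}=0$ and $s_0=1$ give
$$\det(1-df)=1-\zeta^{-2}=1+\zeta .$$
Thus $df$ has trace zero, $df^2=-\zeta$, and $df^6=1$. Each of the two points has index at
least $4$ for $f^6$, contrary to \eqref{Lef}.

\medskip
{\it Step $3$: the periodic curve $\Gamma$ is anticanonical.}
We use Oguiso's argument for Enriques surfaces \cite{Og}. If $a=2$, then $\Gamma$ is a
smooth rational curve. The double cover of $X$ branched along $\Gamma$ is a K3 surface $Y$,
and $f$ lifts to $Y$.

The covering involution fixes just one curve, which is rational. By \cite{Ni}, its
invariant lattice $M\subset H^2(Y,\Z)$ has rank $11$ and discriminant group $(\Z/2)^{11}$.
The same holds for $M^\perp$, and the gluing of discriminant groups is an $f$-equivariant
isomorphism $M/2M\cong M^\perp/2M^\perp$.

On $M$ the characteristic polynomial is $(t-1)L(t)$. On $M^\perp$ all eigenvalues have
modulus one, so the characteristic polynomial there is a product of cyclotomic polynomials
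of total degree $11$. Modulo $2$, however,
$$L(t)=(t^5+t^3+t^2+t+1)(t^5+t^4+t^3+t^2+1).$$
Both factors are irreducible, so their roots have order $31$. A cyclotomic polynomial with
such a root modulo $2$ has degree at least $30$. This is a contradiction, and so $a=1$.

\medskip
{\it Step $4$: the curve $\Gamma$ is cuspidal.}
Consider the restriction map $\rho:K^\perp\to\Pic^0(\Gamma)$. If $\rho=0$, the ten points
are successively infinitely near along the cubic, and the first three are collinear. All
simple roots of $W_{10}$ are then effective. So both $\theta_+$ and $\theta_-$ lie in the
closed fundamental chamber of $W_{10}$, which has only one isotropic ray. Hence
$\rho\ne0$.

Let $g$ be the automorphism of the group $\Pic^0(\Gamma)$ induced by $f$. The endomorphism
$L(g)$ kills the image of $\rho$.

Suppose that $\Gamma$ is smooth or nodal. Then $g$ has order $1$, $2$, $3$, $4$ or $6$. We
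have $L(1)=-1$, $L(-1)=1$, and $L(\zeta)=-\zeta^5$ for $\zeta$ of order $3$ or $6$. So
$L(g)$ is invertible unless $g$ has order $4$. In that case $\Gamma$ is smooth, and $h=f^2$
acts on $\Gamma$ as an involution with four fixed points. By \eqref{Lef} these are all the
fixed points of $h$, and they are simple.

The map $h^2$ acts on the normal bundle of $\Gamma$ by a scalar, so the four normal
eigenvalues of $h$ agree up to sign. This bundle has odd degree. The Lefschetz formula on
$\Gamma$ therefore shows that each sign occurs an odd number of times. Write the eigenvalues
as $c,-c,-c,-c$. The holomorphic Lefschetz formula on $X$ reads
$$\frac1{2(1-c)}+\frac3{2(1+c)}=1,$$
whence $c^2-c+1=0$ and $(-c)^3=1$.

At each of the three points with normal eigenvalue $-c$, the index of $h^3$ is thus greater
than $1$. It is also congruent to $1$ modulo $3$: after a small local perturbation of $h$,
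the nearby fixed points of $h^3$ consist of one fixed point of $h$ and some cycles of length
three. All fixed points of $h^3=f^6$ are isolated, so $N(f^6)\ge12$, contrary to
\eqref{Lef}.

\medskip
Hence $\Gamma$ is cuspidal, and $\Pic^0(\Gamma)=H^1(\Gamma,\OO_\Gamma)\cong\C$. Since
$\rho\ne0$, the map $g$ is multiplication by a root of $L$. Let $\eta$ be a $2$-form with
divisor $-\Gamma$, and write $f^*\eta=\delta\eta$. The residue of $\eta$ spans
$H^0(\Gamma,\omega_\Gamma)$, so Serre duality gives $\delta=g^{-1}$. As $L$ is reciprocal,
$L(\delta)=0$.
\end{proof}

\begin{setup}
{\bf End of the proof of Theorem \ref{ThL}}
\end{setup}

Let $f$ be defined over $k$, with $\lambda(f)=\lambda_L$. Replacing $k$ by a finitely
generated subfield, we may assume that $k\subset\C$. Take $\eta$ and $\delta$ as in
Proposition \ref{form}. For $\gamma\in\Aut(\C/k)$, the rational function
$\psi=\eta^\gamma/\eta$ satisfies
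$$\psi\circ f=(\gamma(\delta)/\delta)\,\psi .$$
If $\psi$ were not constant, $f$ would preserve a pencil of curves and would have dynamical
degree $1$. So $\gamma(\delta)=\delta$ for every $\gamma$, and the root $\delta$ of $L$ lies
in $k$. \qed

\end{document}
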